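\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\eval}{Eval}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hilbert's tenth problem for meromorphic functions in several variables: a proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pheidas and Vidaux showed that the integers are positive-existentially definable in rings of complex meromorphic functions of at least two variables, in a language with a predicate for a place. We give a short algebraic proof of their theorem. We twist a fixed elliptic curve by $z_1/z_2$ and blow up the origin. A Fermat descent then reduces the problem to rational functions of one variable. The argument is local, so it also applies to germs in all the variables.
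\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}, no algorithm decides whether a system of polynomial equations over $\Z$ has a solution in $\Z$. The analogue of Hilbert's Tenth Problem (H10) is therefore unsolvable for any ring in which $\Z$ has a positive-existential definition.

T. Pheidas and X. Vidaux \cite{PV} found such a definition for complex meromorphic functions of several variables. Our purpose is to give a simpler proof of their result. For a meromorphic function $g$ of $(z_1,z_2)$, let $\eval(g)$ mean that the restriction of $g$ to $z_1=0$ exists, is analytic in $z_2$, and vanishes at $z_2=0$. Let $\eval(a,c)$ mean that $c\ne0$ and $\eval(a/c)$ holds. Let $L$ be the language of rings with constant symbols for $z_1$ and $z_2$. The basic case is the following.

\begin{theorem}[Pheidas--Vidaux]\label{basic}
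There is a positive-existential definition of $\Z$ over $L\cup\{\eval\}$ in the field of meromorphic functions on $\C^2$, with the unary predicate, and in the ring of entire functions on $\C^2$, with the binary predicate.
\end{theorem}

The study of H10 for rings of functions goes back to J. Denef \cite{Denef}, who treated polynomial rings and fields such as $\R(z)$. K. H. Kim and F. W. Roush \cite{KR} treated $\C(z_1,z_2)$. Non-Archimedean entire and meromorphic functions were studied by L. Lipshitz and Pheidas \cite{LP} and by Vidaux \cite{Vidaux}. For complex entire functions of one variable, H10 is unsolvable for exponential polynomials \cite{CGPPV}, for rings of lacunary functions of finite order \cite{GFP}, and for functions of bounded order \cite{Pasten}. As far as we know, it is open for the ring of all entire functions of one variable.

We now give the general statement. Let $m\ge2$, and let $B\subseteq\C^m$ be a connected set containing a point $p$ whose first two coordinates are $0$. We write $\M(B)$ for the field of functions meromorphic on some neighbourhood of $B$, and $\H(B)$ for the subring of analytic ones. The predicate $\eval$ is defined as above, on the component of $z_1=0$ through $p$, with $z_3,\dots,z_m$ as parameters. As in \cite{PV}, subrings of $\M(B)$ carry its binary form. The predicate $C$ stands for the set of constant functions.

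\begin{theorem}\label{main}
Let $R$ be a ring with $\C[z_1,z_2]\subseteq R\subseteq\M(B)$.
\begin{enumerate}
\item The set $\Z$ is positive-existentially definable in $R$ over $L\cup\{\eval,C\}$.
\item If $B=\C^m$, then $\Z$ is positive-existentially definable in $R$ over $L\cup\{\eval\}$.
\end{enumerate}
In each case the positive-existential theory of $R$ over that language is undecidable. If $R$ is a field, the unary form of $\eval$ suffices.
\end{theorem}

This contains Theorem \ref{basic} and the main theorem of \cite{PV} (Theorem 2 there). That theorem also allows a symbol for $\ne$, and it assumes that $B$ contains $\C\times\{0\}\times D_3\times\dots\times D_m$ for some non-empty connected sets $D_i$. Here $B$ may be a single point. Our references to \cite{PV} are to its arXiv version; we have not compared the journal version.

The only earlier proof we know is that of \cite{PV}. It works with a family of elliptic curves degenerating to a nodal cubic. Its steps are a case analysis showing that a certain derivative quotient is analytic, a comparison of that quotient with a definable one, the solution of a differential equation in entire functions, a uniformisation of the nodal cubic, and a study of the multiplication maps near the singular fibre. All of this is replaced below by three short lemmas on one fixed elliptic curve and a comparison of coefficients.

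Several ideas are borrowed. The twisted curve, and the reading of integers from its endomorphisms (Lemma \ref{rational}), are due to Denef \cite{Denef}. Lemma \ref{descent} is the classical Fermat descent for polynomials, as presented by M. Reid \cite[(2.2)--(2.3)]{Reid}, with the order of vanishing in place of the degree. Geometrically, it is a case of Weil's principle that a map from a smooth variety to an abelian variety has no indeterminacy. From \cite{PV} we keep the shape of the cubic, the idea of using a regularity statement to exchange two evaluations, and the use of Picard's theorem in item 2. What we add is the twist by $z_1/z_2$ and the passage to the blow-up, which make these classical tools sufficient.

\section{Sketch of proof and Notation}\label{sketch}

Put $f(X)=X^3+X^2+X$ and $t=z_1/z_2$. We study the Manin--Denef equation
\begin{equation}\tag{MD}\label{MD}
f(t)\,y^2=f(x).
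\end{equation}
We will show that a complex number $n$ is an integer if and only if \eqref{MD} has a solution satisfying $\eval(x)$ and $\eval(y-n)$.

For solutions in $\C(t)$ this is classical. Given an arbitrary solution, we substitute $z_1=tz_2$. If we then set $z_2,\dots,z_m$ to $0$, we obtain rational functions of $t$, because a power series has only finitely many terms of each degree. However, $\eval$ sets $t=0$ first, so we must be able to exchange the evaluations. Section \ref{regularity} shows that we can, since after the substitution $x$ and $y$ are power series. Section \ref{integrality} deduces that $n$ is an integer, and Section \ref{logic} gives the formulas.

After translating $z_3,\dots,z_m$, we may assume that $p$ is the origin. Since $B$ is connected, Taylor expansion embeds $\M(B)$ in the fraction field $K$ of $\C[[z_1,\dots,z_m]]$. An element $g\in K$ is \emph{defined at $z_1=0$} if $g=P/Q$ for power series $P,Q$ with $Q|_{z_1=0}\ne0$. Its restriction is then $P|_{z_1=0}/Q|_{z_1=0}$. We say that $g$ \emph{has value} $n\in\C$ if we can restrict it successively to $z_1=0$, $z_2=0$, \dots, $z_m=0$, in this order, and the result is $n$. Values respect sums and products, and the value of a power series is its constant term. We use only two properties of $\eval$, both immediate from its definition:
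\begin{itemize}
\item[(E1)] if $\eval(g)$ holds, then $g$ has value $0$;
\item[(E2)] if the restriction of $g$ to $z_1=0$ exists and is zero, then $\eval(g)$ holds.
\end{itemize}

Let $\O=\C[[u,z_2,\dots,z_m]]$. This ring is a unique factorization domain, and each of its units is a square by the binomial series. The substitution
\[
z_1=u^2z_2,\qquad\text{that is,}\qquad t=u^2,
\]
sends distinct monomials to distinct monomials. It therefore embeds $\C[[z_1,\dots,z_m]]$ in $\O$, and we regard $K$ as a subfield of the fraction field of $\O$. Values in the larger field are defined as before, with $u$ in place of $z_1$. Since
\[
P(u^2z_2,z_2,\dots,z_m)|_{u=0}=P|_{z_1=0},
\]
an element of $K$ with value $n$ still has value $n$ after the substitution.

\section{Regularity of $x$ and $y$}\label{regularity}

\subsection{A descent lemma}

\begin{lemma}\label{descent}
Let $a,b\in\O$ be coprime, and let $\ell_1,\dots,\ell_4\in\C[X,Y]$ be pairwise linearly independent linear forms. If $\prod_i\ell_i(a,b)$ is a non-zero square in the fraction field of $\O$, then $a$ or $b$ is a unit.
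\end{lemma}

\begin{proof}
Let $\ord g$ be the least total degree of a term of $g\in\O$. Suppose that the lemma is false, and take a counterexample for which $d=\min(\ord a,\ord b)>0$ is least.

Any two of the $\ell_i(a,b)$ span the same $\C$-vector space as $a$ and $b$. Hence they are coprime, and the smaller of their orders is $d$. By unique factorization, and because units are squares, each $\ell_i(a,b)$ is a square in $\O$. Write $\ell_1(a,b)=a_1^2$ and $\ell_2(a,b)=b_1^2$. Then $a_1$ and $b_1$ are coprime, and $\min(\ord a_1,\ord b_1)=d/2$.

Up to non-zero constant factors, we have $\ell_3=\ell_1-\lambda^2\ell_2$ and $\ell_4=\ell_1-\mu^2\ell_2$, where $\lambda^2,\mu^2\in\C$ are distinct and non-zero. So
\[
(a_1-\lambda b_1)(a_1+\lambda b_1)(a_1-\mu b_1)(a_1+\mu b_1)
\]
is a non-zero constant times $\ell_3(a,b)\ell_4(a,b)$, and hence is a non-zero square. Thus $a_1,b_1$ give a counterexample with $d/2$ in place of $d$, a contradiction.
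\end{proof}

\subsection{Behaviour after the substitution}

\begin{lemma}\label{regular}
Let $(x,y)\in K^2$ be a solution of \eqref{MD} such that $x$ has value $0$ and $y$ has value $n\ne0$. Then $x,y\in\O$.
\end{lemma}

\begin{proof}
We have $f(t)=u^2(1+u^2+u^4)=(ue)^2$ for a unit $e$ of $\O$. Write $x=a/b$ with $a,b\in\O$ coprime. Multiplying \eqref{MD} by $b^4$ gives
\[
ab(a-\omega b)(a-\omega^2b)=(ueb^2y)^2\ne0,
\]
where $\omega$ is a primitive cube root of unity. By Lemma \ref{descent}, $a$ or $b$ is a unit. Since $a=xb$ has value $0$, it is not a unit. So $b$ is a unit and $x\in\O$.

Now $(uy)^2=f(x)/e^2\in\O$, so $uy\in\O$ by unique factorization. Since $y$ is defined at $u=0$, the series $uy$ vanishes at $u=0$. It is therefore divisible by $u$, and $y\in\O$.
\end{proof}

\section{Integrality of $y$ at the origin}\label{integrality}

\subsection{Rational solutions}

We use two textbook facts. First, a complex elliptic curve is a torus $\C/\Lambda$, and its self-maps fixing the origin are the multiplications by the numbers $\lambda$ with $\lambda\Lambda\subseteq\Lambda$ \cite[Chapter VI]{Sil1}. Second, if the $j$-invariant is not an algebraic integer, these numbers are exactly the integers \cite[Theorem II.6.1]{Sil2}. Remark \ref{noj} shows how to do without the second fact.

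\begin{lemma}[after Denef]\label{rational}
A complex number $n$ is an integer if and only if \eqref{MD} has a solution $x,y\in\C(t)$ with $x(0)=0$ and $y(0)=n$.
\end{lemma}

\begin{proof}
Let $E$ be the elliptic curve $r^2=f(t)$, with origin chosen at $O=(0,0)$. Its $j$-invariant is $2048/3$, so its endomorphisms are the multiplications $[k]$ with $k\in\Z$. The derivative of $[k]$ at $O$ is $k$, and $r$ is a local coordinate at $O$. The involution $(t,r)\mapsto(t,-r)$ fixes $O$ and has derivative $-1$ there, so it is $[-1]$.

A solution as in the statement defines a morphism
\[
E\longrightarrow E,\qquad (t,r)\longmapsto(x(t),\,r\,y(t)),
\]
which fixes $O$ and has derivative $y(0)=n$ there. Hence $n\in\Z$.

Conversely, let $n\in\Z$. Since $[n]$ commutes with $[-1]$, it has the displayed form for some $x,y\in\C(t)$, and these satisfy \eqref{MD}. It fixes $O$ and has derivative $n$ there, so $x(0)=0$ and $y(0)=n$.
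\end{proof}

\subsection{Integral values}

\begin{lemma}\label{integral}
Let $(x,y)\in K^2$ be a solution of \eqref{MD} such that $x$ has value $0$ and $y$ has value $n$. Then $n\in\Z$.
\end{lemma}

\begin{proof}
We may assume $n\ne0$. By Lemma \ref{regular}, $x$ and $y$ lie in $\O$, so their constant terms are $0$ and $n$. Setting $z_2=\dots=z_m=0$ gives series $x_0,y_0\in\C[[u]]$ with the same constant terms and with $f(t)y_0^2=f(x_0)$. By Lemma \ref{rational}, it suffices to show that $x_0,y_0\in\C(t)$.

Write $Qx=P$ with $P,Q\in\C[[z_1,\dots,z_m]]$ and $Q\ne0$. After the substitution, $P$ and $Q$ are series in $z_2,\dots,z_m$ whose coefficients are polynomials in $t$. Choose a monomial $w$ in $z_2,\dots,z_m$ of least degree among those with a non-zero coefficient in $Q$. Let $Q_w$ and $P_w$ in $\C[t]$ be its coefficients in $Q$ and $P$. No proper divisor of $w$ occurs in $Q$, so comparing coefficients of $w$ gives $Q_wx_0=P_w$. Hence $x_0\in\C(t)$. The same argument applies to $y_0$.
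\end{proof}

\section{Logical consequences}\label{logic}

\begin{proof}[Proof of Theorem \ref{main}]
For $c\ne0$, Equation \eqref{MD} with $x=a/c$ and $y=n+b/c$ is equivalent to
\begin{equation}\label{cleared}
z_1(z_1^2+z_1z_2+z_2^2)(nc+b)^2c=z_2^3\,a(a^2+ac+c^2).
\end{equation}
We claim that $\Z$ is defined in $R$ by the formula
\begin{equation}\label{formula}
C(n)\ \wedge\ \exists a,b,c\ \bigl[\,\eqref{cleared}\wedge\eval(a,c)\wedge\eval(b,c)\,\bigr].
\end{equation}

If $n$ satisfies \eqref{formula}, then by (E1) the functions $x$ and $y$ have values $0$ and $n$. So $n\in\Z$ by Lemma \ref{integral}.

Conversely, let $n\in\Z$, and take $x,y\in\C(t)$ from Lemma \ref{rational}. Write $x=tq_1/q$ and $y=n+tq_2/q$, with $q,q_1,q_2\in\C[t]$ and $q(0)=1$. For $d$ large enough, the functions
\[
a=z_2^d\,t\,q_1(t),\qquad b=z_2^d\,t\,q_2(t),\qquad c=z_2^d\,q(t)
\]
lie in $\C[z_1,z_2]\subseteq R$, and they satisfy \eqref{cleared}. On $z_1=0$ we have $a=b=0$ and $c=z_2^d$, so $\eval(a,c)$ and $\eval(b,c)$ hold by (E2). This proves item 1.

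For item 2, we replace $C(n)$ by $\exists v\ (v^2=n^5+1)$. Every constant satisfies this in $R$. For the converse we use Picard's theorem \cite{Picard}: two meromorphic functions on $\C$ which satisfy the equation of an irreducible curve of genus at least $2$ are constant. The curve $Y^2=X^5+1$ has genus $2$. So if $n,v\in\M(\C^m)$ satisfy $v^2=n^5+1$, then $n$ is constant on every complex line through a fixed point at which both functions are analytic. Hence $n$ is constant.

In a field, $\eval(a,c)$ is equivalent to $\exists g,h\ (ch=1\wedge a=cg\wedge\eval(g))$, so the unary predicate suffices. Finally, restricting each unknown of a system of equations over $\Z$ by the definition of $\Z$ reduces H10 to the positive-existential theory of $R$. That theory is therefore undecidable \cite{DPR,Mat}.
\end{proof}

The proof is now complete, and we end with two complements.

\begin{remark}\label{noj}
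The argument works for any cubic $f\in\Z[X]$ with distinct roots and $f(0)=0$. In general it defines the ring $\{\lambda\in\C:\lambda\Lambda\subseteq\Lambda\}$ of the curve $r^2=f(t)$. For $f=X^3+X$ this ring is $\Z[i]$, and for $f=((3X+1)^3-1)/9$ it is $\Z[\omega]$. The conjunction of the two formulas defines $\Z$, with no appeal to the integrality of $j$-invariants.
\end{remark}

For entire functions, the same formula can be written without $\eval$. The case of entire functions in at least two variables is credited to \cite{PV} in \cite{GFP,Pasten}, so we make no claim of priority, although the arXiv version of \cite{PV} states it only with $\eval$.

\begin{corollary}
If $m\ge2$ and $R$ is a ring with $\C[z_1,z_2]\subseteq R\subseteq\H(\C^m)$, then $\Z$ is positive-existentially definable in $R$ over $L$.
\end{corollary}

\begin{proof}
Eliminate $C$ from \eqref{formula} as above, and replace the two occurrences of $\eval$ by
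\[
\exists a',b',g,h\ \bigl[\,a=z_1a'\ \wedge\ b=z_1b'\ \wedge\ c+h=1+z_1g+z_2h\,\bigr].
\]
The last equation gives $c=1$ where $z_1=0$ and $z_2=1$, so $c$ does not vanish identically on $z_1=0$. By (E2), the new condition implies $\eval(a,c)$ and $\eval(b,c)$. Conversely, the polynomials $a,b,c$ constructed above satisfy it, since $z_1$ divides $a$ and $b$, and $c(0,1)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGPPV} D. Chompitaki, N. Garcia-Fritz, H. Pasten, T. Pheidas and X. Vidaux, \emph{The Diophantine problem for rings of exponential polynomials}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 23 (2022), 1625--1636.

\bibitem{DPR} M. Davis, H. Putnam and J. Robinson, \emph{The decision problem for exponential diophantine equations}, Ann. of Math. (2) 74 (1961), 425--436.

\bibitem{Denef} J. Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. 242 (1978), 391--399.

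\bibitem{GFP} N. Garcia-Fritz and H. Pasten, \emph{Hilbert's tenth problem for lacunary entire functions of finite order}, arXiv:2308.05714.

\bibitem{KR} K. H. Kim and F. W. Roush, \emph{Diophantine undecidability of $\C(t_1,t_2)$}, J. Algebra 150 (1992), 35--44.

\bibitem{LP} L. Lipshitz and T. Pheidas, \emph{An analogue of Hilbert's tenth problem for $p$-adic entire functions}, J. Symbolic Logic 60 (1995), 1301--1309.

\bibitem{Mat} Yu. V. Matiyasevich, \emph{The Diophantineness of enumerable sets}, Dokl. Akad. Nauk SSSR 191 (1970), 279--282.

\bibitem{Pasten} H. Pasten, \emph{Hilbert's tenth problem for rings of holomorphic functions of bounded order}, arXiv:2406.12791.

\bibitem{PV} T. Pheidas and X. Vidaux, \emph{Hilbert's tenth problem for complex meromorphic functions in several variables}, arXiv:1711.09412; Int. Math. Res. Not. IMRN 2022, no. 19, 15474--15504.

\bibitem{Picard} \'E. Picard, \emph{D\'emonstration d'un th\'eor\`eme g\'en\'eral sur les fonctions uniformes li\'ees par une relation alg\'ebrique}, Acta Math. 11 (1887), 1--12.

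\bibitem{Reid} M. Reid, \emph{Undergraduate Algebraic Geometry}, London Math. Soc. Student Texts 12, Cambridge University Press, 1988.

\bibitem{Sil1} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 106, Springer, 1986.

\bibitem{Sil2} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem{Vidaux} X. Vidaux, \emph{An analogue of Hilbert's 10th problem for fields of meromorphic functions over non-Archimedean valued fields}, J. Number Theory 101 (2003), 48--73.

\end{thebibliography}

\end{document}
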